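\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\KK}{\mathbb K}
\renewcommand{\AA}{\mathbb A}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ch}{ch}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Algebraic monoid structures on affine spaces of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n$, we classify the algebraic monoid structures on the affine $n$-space in terms of nilpotent Lie algebras with finitely many additional tensors. When the unipotent radical of the group of invertible elements has dimension at most three, we list all multiplications and determine which of them are isomorphic. In particular, we obtain an explicit classification on the affine $4$-space.
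\end{abstract}

\maketitle

\section{Introduction}

Let $\KK$ be an algebraically closed field of characteristic zero. A \emph{monoid structure} on the affine space $\AA^n$ over $\KK$ is an associative polynomial multiplication $\AA^n\times\AA^n\to\AA^n$ with a unity. Such structures are considered up to polynomial automorphisms of $\AA^n$. Unipotent groups and finite-dimensional associative algebras are the classical examples. Both are governed by linear algebra, and one would like to have a description of this kind for all monoid structures.

On $\AA^1$ there are only the addition and the multiplication. The case $n=2$ was settled in \cite{ABZ,Bi}. For $n=3$, the commutative structures were found in \cite{ABZ}, and the classification was completed by Arzhantsev, Avdeev and Zaitseva \cite[Theorem~1]{AAZ}. For arbitrary $n$, the problem contains Brion's problem of classifying the smooth irreducible monoids with zero, since these are affine spaces; see \cite[Introduction and Corollary~3.1.5]{Br1}.

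In this paper we establish a Lie correspondence for monoid structures on $\AA^n$ for every $n$, with no assumption on the monoid. We also extend the explicit list of \cite{AAZ} to a class that includes all monoid structures on $\AA^4$.

The statements require some notation. Let $S=\mathrm M_{n_1}\times\dots\times\mathrm M_{n_r}$, $r\ge0$, be a product of matrix algebras, regarded as a multiplicative monoid, and let $L=\prod\GL_{n_i}$. An \emph{$S$-bimodule} is a finite-dimensional vector space $W$ with commuting left and right actions of the monoid $S$ by linear operators depending polynomially on $a\in S$. Let $h(t)\in S$ be the scalar $t\in\KK$. Then
\[
W=\bigoplus_{d,d'\ge0}W_{d,d'},\qquad W_{d,d'}=\{w\mid h(s)\,w\,h(t)=s^dt^{d'}w\}.
\]
We call $d$ and $d'$ the left and right degrees, and denote by $N$ the largest degree of either kind that occurs in $W$ (with $N=0$ if $W=0$).

The word \emph{equivariant} refers to the action $w\mapsto awa^{-1}$ of $L$. Equivariant polynomial maps $\psi(u)$ and $F(u,v)$ between bimodules are called \emph{extendable} if
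\[
a\,\psi(a^{-1}u),\qquad\text{respectively}\qquad a\,F(a^{-1}u,\,va'^{-1})\,a',
\]
is polynomial in $a,a'\in S$. A formal series is extendable (up to degree $k$) if its homogeneous components (of degree at most $k$) are. An extendable polynomial group law $F$ on $W$ with neutral element $0$ defines a monoid $X(S,W,F)$ on the affine space $S\times W$:
\begin{equation}\label{mult}
(a,u)*(a',v)=\bigl(aa',\ a\,F(a^{-1}u,\,va'^{-1})\,a'\bigr).
\end{equation}

A \emph{Lie datum} of dimension $n$ consists of a pair $(S,W)$ with $\dim S+\dim W=n$, an equivariant nilpotent Lie bracket on $W$, and an equivariant map $\eta=\id+\eta^{(2)}+\dots+\eta^{(N+2)}\colon W\to W$, where superscripts denote homogeneous components. It is subject to two conditions on the series
\[
F(u,v)=\eta\bigl(\ch(\eta^{-1}(u),\eta^{-1}(v))\bigr),
\]
where $\ch$ is the Campbell--Hausdorff series of the bracket:
\begin{enumerate}
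\item[(D1)] $F$ is extendable up to degree $N+2$;
\item[(D2)] for every $v\in\bigoplus_{d>0}W_{d,d}$, the linear operator $u\mapsto F^{(2)}(u,v)$ has nilpotent diagonal blocks with respect to the grading of $W$ by left degree.
\end{enumerate}
For fixed $(S,W)$, these are finitely many polynomial equations in finitely many unknowns. Two Lie data are \emph{equivalent} if, after $S$ and $\wt S$ are identified by an isomorphism of algebras, there is an equivariant isomorphism of Lie algebras $g\colon W\to\wt W$ such that $g^{-1}$ is extendable and $\wt\eta\circ g\circ\eta^{-1}$ is extendable up to degree $N+1$.

\begin{theorem}\label{main}
For every $n$, the following is true.
\begin{enumerate}
\item[\textup{(a)}] Each monoid structure on $\AA^n$ is isomorphic to some $X(S,W,F)$. The pair $(S,W)$, called its \emph{type}, is unique up to isomorphism.
\item[\textup{(b)}] Assign to $X(S,W,F)$ the pair $(S,W)$, the Lie bracket of the group $(W,F)$, and the Taylor polynomial of degree $N+2$ of its exponential map. This gives a bijection between the isomorphism classes of monoid structures on $\AA^n$ and the equivalence classes of Lie data of dimension~$n$.
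\end{enumerate}
\end{theorem}

For $r=0$, Lie data amount to nilpotent Lie algebras. For $S=\KK$ and $W=W_{1,1}$, they amount to nilpotent associative algebras. So a list of multiplications valid for all $n$ cannot be expected, and Theorem~\ref{main} does not provide one. We give a list when the number $m=\dim W$, which is the dimension of the unipotent radical, is at most~$3$.

For $a=(a_1,\dots,a_r)\in L$ and $b\in\ZZ^r$, let $a^b$ be the product of the determinants of $a_1,\dots,a_r$ raised to the entries of $b$. We call $W$ \emph{scalar} if it has coordinates $y_1,\dots,y_m$ with $y_i(awa')=a^{b_i}a'^{\,b_i'}y_i(w)$. The pairs $p_i=(b_i,b_i')\in\ZZ_{\ge0}^{2r}$ are its \emph{weights}; they are compared coordinatewise. A monomial $y^e$ has weight $(b(e),b'(e))=\sum e_ip_i$. We call it
\begin{itemize}
\item \emph{$i$-small} if its weight is at most $p_i$;
\item \emph{$i$-resonant} if $b(e)-b'(e)=b_i-b_i'$;
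\item \emph{$i$-critical} if it has degree at least $2$, is $i$-resonant and not $i$-small, and all its proper divisors are $i$-small.
\end{itemize}
For scalar $W$, formula \eqref{mult} multiplies each monomial $u^ev^f$ in the $i$th coordinate of $F$ by
\begin{equation}\label{factor}
a^{\,b_i-b(e)}\,a'^{\,b_i'-b'(f)}.
\end{equation}
A polynomial in $u,v$ is \emph{admissible} if, for each of its monomials $u^ev^f$, we have $b(e)\le b_3$ and $b'(f)\le b_3'$, and $y^{e+f}$ is $3$-resonant.

For any map $\varphi$ put $\delta\varphi(u,v)=\varphi(u+v)-\varphi(u)-\varphi(v)$; thus $\delta y_1^k=(u_1+v_1)^k-u_1^k-v_1^k$. For $\varphi\in\KK[y_1,y_2]$, $k\ge2$ and $\lambda,\mu,\nu\in\KK$, put
\begin{align*}
\delta_k\varphi&=\varphi(u_1+v_1,\ u_2+v_2+\delta y_1^k)-\varphi(u)-\varphi(v),\\
B_0&=\lambda u_1v_2+\mu u_2v_1,\qquad B_k=\lambda u_1(v_2-v_1^k)+\mu(u_2-u_1^k)v_1+\nu\,\delta y_1^{k+1}.
\end{align*}
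Let $C_0$ be the span of the $3$-critical monomials in $y_1,y_2$. An element of $C_0$ is \emph{essential} if no invertible extendable linear change of $y_1,y_2$ turns it into a polynomial in one of the variables plus a combination of $3$-small monomials. For $k\ge2$, let $C_k$ consist of the combinations $\sum\varphi_{i,j}y_1^iy_2^j$ of $3$-resonant, not $3$-small monomials of degree at least $2$ such that
\begin{equation}\label{rec}
\varphi_{i,j+1}=0\quad\text{and}\quad(i+1)\varphi_{i+1,j}+k(j+1)\varphi_{i-k+1,j+1}=0
\end{equation}
whenever $y_1^iy_2^j$ is not $3$-small. Coefficients with a negative index are zero.

\begin{table}[ht]
\centering
\caption{Group laws on scalar bimodules}\label{tab}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|p{7.2cm}|}\hline
Row&$m$&$F(u,v)-u-v$&Conditions\\\hline\hline
$\mathrm A_0$&$\le3$&$0$&none\\\hline
$\mathrm A_1$&$2,3$&$(0,\delta y_1^k)$ or $(0,\delta y_1^k,0)$&$y_1^k$ is $2$-critical\\\hline
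$\mathrm A_2$&$3$&$(0,\delta y_1^k,\delta y_1^l)$&$y_1^k$ is $2$-critical, $y_1^l$ is $3$-critical; if $k=l$, then $p_2$ and $p_3$ are incomparable\\\hline
$\mathrm A_3$&$3$&$(0,0,\delta\varphi)$&$\varphi\in C_0$ is essential\\\hline
$\mathrm A_4$&$3$&$(0,\delta y_1^k,\delta_k\varphi)$&$y_1^k$ is $2$-critical, $\varphi\in C_k\setminus\KK[y_1]$\\\hline
$\mathrm H_0$&$3$&$(0,0,B_0+\delta\varphi)$&$\lambda\ne\mu$, $B_0$ is admissible, $\varphi\in C_0$\\\hline
$\mathrm H_1$&$3$&$(0,\delta y_1^k,B_k+\delta_k\varphi)$&$y_1^k$ is $2$-critical, $\lambda\ne\mu$, $B_k$ is admissible, $\varphi\in C_k$\\\hline
\end{tabular}
\end{table}

\begin{theorem}\label{list}
Let $S$ be arbitrary and $\dim W\le3$.
\begin{enumerate}
\item[\textup{(a)}] If $W$ is scalar, then, up to isomorphism and numbering of the weights, the monoids of type $(S,W)$ are exactly those given by \eqref{mult} and Table~\textup{\ref{tab}}.
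\item[\textup{(b)}] Monoids from different rows are not isomorphic. Two monoids from the same row are isomorphic if and only if, after a renumbering of the factors, $S=\wt S$ and the following holds.
\begin{itemize}
\item In row $\mathrm A_0$ the weights agree up to order, in row $\mathrm A_1$ they agree, and in row $\mathrm A_2$ they agree up to interchanging $p_2$ and $p_3$.
\item In the other rows, let $Q$ be the last entry of $F(u,v)-u-v$. Then $p_3=\wt p_3$, and there are $t\in\KK^\times$ and a linear isomorphism $g$ between the group laws in the first two coordinates, with $g^{\pm1}$ extendable, such that $\wt Q(gu,gv)-tQ(u,v)$ equals $\delta\chi$ in rows $\mathrm A_3,\mathrm H_0$ and $\delta_k\chi$ in rows $\mathrm A_4,\mathrm H_1$. Here $\chi(y_1,y_2)$ is a combination of $3$-small $3$-resonant monomials.
\end{itemize}
In rows $\mathrm A_4,\mathrm H_1$, such maps $g$ exist only if $p_1=\wt p_1$ and $p_2=\wt p_2$. They are then the maps $(y_1,y_2)\mapsto(sy_1,s^ky_2+s'y_1)$, where $s\ne0$, and $s'=0$ unless $b_1=b_1'$.
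\item[\textup{(c)}] If $W$ is not scalar, then $F=u+v$ gives the only monoid of type $(S,W)$, apart from the following monoids and their opposites. The monoid $S$ has a factor $\mathrm M_2$, with projection $a\mapsto\bar a$ and $\det\bar a=a^\epsilon$. The bimodule is $\KK^2\oplus\KK$, where $awa'=a^ba'^{\,b'}\bar aw$ on $\KK^2$ and the line has weight $(c,c')$, with
\[
b,b'\ge0,\qquad c\ge b+\epsilon,\qquad c'\ge b',\qquad c-c'=2(b-b')+\epsilon.
\]
The law is $F((u,z),(v,z'))=(u+v,\ z+z'+\det(u,v))$.
\end{enumerate}
\end{theorem}

There are three nilpotent Lie algebras of dimension $4$, so Theorems~\ref{main}(a) and~\ref{list} imply the following.

\begin{corollary}
Up to isomorphism, the monoid structures on $\AA^4$ are the three unipotent groups of dimension $4$, the matrix monoid $\mathrm M_2$, and the monoids of Table~\textup{\ref{tab}} with $S=\KK^{4-m}$, $0\le m\le3$. The only isomorphisms among them are those of Theorem~\textup{\ref{list}(b)}.
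\end{corollary}

With $S=\KK^{3-m}$ one recovers \cite[Theorem~1]{AAZ}; the compatible quadruples of that paper correspond to row $\mathrm A_1$. Here are two illustrations on $\AA^4$. For $p_1=p_2=(1,2)$ and $p_3=(k-1,2k-1)$, the monoids of row $\mathrm A_3$ are noncommutative and are classified by the $\GL_2$-orbits of binary forms of degree $k$ that are not $k$th powers. Row $\mathrm H_1$ with $p_1=p_2=(1,1)$ and $p_3=(2,2)$ contains the multiplication
\[
(x,y,z,w)*(x',y',z',w')=\bigl(xx',\ xy'+x'y,\ xz'+x'z+2yy',\ x^2w'+x'^2w+xy(x'z'-y'^2)\bigr).
\]

Section~\ref{prel} contains background material. In Section~\ref{red} we reduce the problem to group laws on bimodules. Theorems~\ref{main} and~\ref{list} are proved in Sections~\ref{pf1} and~\ref{pf2}. In Section~\ref{prop} we answer the four questions posed in \cite{AAZ}.

\section{Preliminaries}\label{prel}

Let $X$ be an irreducible affine algebraic monoid. Its invertible elements form an open subset $G$, which is a connected linear algebraic group \cite{Ri}. We have $G=U\rtimes L$, where $U$ is the unipotent radical and the Levi subgroup $L$ is unique up to conjugation. The \emph{rank} of $X$ is that of $G$.

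Several classes of monoids have been classified in all dimensions. Reductive monoid structures on affine spaces are products of matrix monoids; see \cite[Section~3.1]{Br1} and \cite[Theorem~3]{AAZ}. The structures of rank $n-1$ on $\AA^n$ are described in \cite{ABZ,Za}. Normal monoids for which $L$ is a torus acting on $\Lie U$ with linearly independent weights are described in \cite{NZ}. On affine spaces, all these monoids have $F=u+v$. Finally, an algebraic group whose underlying variety is an affine space is unipotent \cite{La1}.

We use three standard facts.
\begin{enumerate}
\item[(F1)] Orbits of unipotent groups on affine varieties are closed.
\item[(F2)] If a subalgebra $A\subseteq\KK[G]$ is stable under left and right translations, then the comultiplication maps it to $(A\otimes\KK[G])\cap(\KK[G]\otimes A)=A\otimes A$.
\item[(F3)] Let $\GG_m$ act on a unipotent group $U$ by automorphisms, and let $U^+,U^0,U^-$ correspond to the positive, zero and negative weights in $\Lie U$. Then $U^0$ normalizes $U^\pm$, and the product map $U^+\times U^0\times U^-\to U$ is an isomorphism of varieties.
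\end{enumerate}

We also need extendable maps in more variables. For an equivariant polynomial map $f(w_1,\dots,w_k)$ and $a_1,\dots,a_k\in L$, put
\begin{equation}\label{hat}
\widehat f\bigl((a_1,w_1),\dots,(a_k,w_k)\bigr)=f(v_1,\dots,v_k)\,a_1\cdots a_k,\qquad v_i=a_1\cdots a_{i-1}\,w_i\,(a_1\cdots a_i)^{-1}.
\end{equation}
We call $f$ extendable if $\widehat f$ is polynomial on $(S\times W)^k$. By equivariance, this agrees with the earlier definition for $k=1,2$. All series below have zero constant term.

\begin{lemma}\label{basic}
\textup{(a)} If $F$, $\psi$ and $\psi'$ are extendable series, then so are $\psi\circ\psi'$, $\psi(F(u,v))$, $F(\psi(u),\psi(v))$, $F(F(u,v),w)$ and $F(u,F(v,w))$.

\textup{(b)} An equivariant map $F(u,v)$ is extendable if and only if both $aF(a^{-1}u,v)$ and $F(u,va^{-1})a$ are polynomial in $a$.

\textup{(c)} Let $\psi\colon W\to\wt W$ be an extendable series with bijective linear part $g$. Then $\psi^{-1}$ is extendable if and only if $g^{-1}$ is extendable, and this holds if and only if the bimodules $W$ and $\wt W$ are isomorphic.
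\end{lemma}

\begin{proof}
(a) The passage from $f$ to $(a_1\cdots a_k,\widehat f\,)$ commutes with these substitutions.

(b) The two expressions define commuting actions of $L$ on the polynomial maps of a given degree. The vectors on which one action is polynomial form a subspace stable under both. On the intersection of the two subspaces both actions are polynomial.

(c) The components of $\psi^{-1}$ are obtained from $g^{-1}$ and $\psi$ by sums and substitutions. If $g^{-1}$ is extendable, then the value of the operator $w\mapsto a\,g(a^{-1}w)$ at $a=h(0)$ is an isomorphism of bimodules. If $W\simeq\wt W$, then the determinant of this operator does not depend on $a$, so its inverse is polynomial in $a$.
\end{proof}

\section{Reduction to group laws}\label{red}

Let $F$ be an extendable group law on $W$. The map $(a,w)\mapsto(wa^{-1},a)$ identifies $L\times W$, with multiplication \eqref{mult}, with the semidirect product $(W,F)\rtimes L$. By density, $X(S,W,F)$ is a monoid, and $L\times W$ is its group of invertible elements. We now prove the converse. The last step is the usual linearization argument for an action that contracts a variety to its fixed points; compare \cite{BH}.

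\begin{proposition}\label{struct}
Every monoid $X$ with underlying variety $\AA^n$ is isomorphic to some $X(S,W,F)$.
\end{proposition}

\begin{proof}
1) We show that the projection $\pi\colon G\to L$ extends to a retraction of $X$ onto the closure $\overline L$. A function $f\in\KK[X]$ is a matrix coefficient of a finite-dimensional $X$-module $V$. Since $G$ is dense, a composition series of the $G$-module $V$ consists of $X$-submodules. The associated graded $X$-module is isomorphic to $V$ over $L$, and $U$ acts trivially on it. Hence $f\circ\pi$ is one of its matrix coefficients and lies in $\KK[X]$.

2) As a retract of $\AA^n$, the variety $\overline L$ is smooth. A smooth affine variety on which a reductive group acts with only constant invariants is an equivariant vector bundle over its closed orbit \cite[III.1, Corollaire~2]{Lu}. Apply this to the action of $L\times L$ on $\overline L$. The closed orbit $O$ is an equivariant image of $L$, hence a quotient group of $L$. It is also a retract of $\AA^n$, so it has no de Rham cohomology in positive degrees. A connected reductive group with this property is trivial. Thus $\overline L$ is an affine space, and $\overline L\simeq S=\prod\mathrm M_{n_i}$ by \cite[Theorem~3]{AAZ}.

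3) Put $o=h(0)$ and apply (F3) to conjugation by $h(t)$. Letting $t\to0$ gives $oU^+=U^-o=\{o\}$. Also $oL=Lo=\{o\}$, and $U^0$ commutes with $o$. So $oGo=U^0o$, and $oXo=U^0o$ by (F1). This is a quotient group of $U^0$, hence an affine space.

4) The action $x\mapsto h(t)xh(t)$ defines a nonnegative grading of $A=\KK[X]$. Its component $A_0=\KK[oXo]$ is a polynomial ring with trivial action of $L\times L$. Let $I=A_{>0}$. The conormal module $I/I^2$ is projective over $A_0$. The morphism $\pi$ is $U$-invariant and has a section through $o$, so it is smooth along $oXo$. Hence the map $A_0\otimes S^*\to I/I^2$ is injective on every fibre and has projective cokernel. By the isotypic decomposition and the Quillen--Suslin theorem, this cokernel is $A_0\otimes V$ for an $(L\times L)$-module $V$. Lift $V$ to a submodule of $I$. The homomorphism $A_0\otimes\operatorname{Sym}(S^*\oplus V)\to A$ is surjective by the graded Nakayama lemma, and injective by comparison of dimensions.

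We obtain an $(L\times L)$-isomorphism $X\simeq S\times W$, with $W$ linear and $\pi$ the first projection. Replacing each coordinate $y$ of $W$ by $y-y\circ\pi$, we get $\overline L=S\times\{0\}$. Since $S$ acts on $X$ on both sides, $W$ is an $S$-bimodule. The group $U$ is open and, by (F1), closed in $\pi^{-1}(1)\simeq W$. So it defines an equivariant group law $F$ on $W$. For $a,a'\in L$ we have $(a,u)=a*(1,a^{-1}u)$ and $(a',v)=(1,va'^{-1})*a'$. This gives \eqref{mult} and shows that $F$ is extendable.
\end{proof}

\begin{proposition}\label{iso}
The monoids $X(S,W,F)$ and $X(\wt S,\wt W,\wt F)$ are isomorphic if and only if, after $S$ and $\wt S$ are identified by an isomorphism of algebras, there is a group isomorphism $\psi\colon(W,F)\to(\wt W,\wt F)$ with $\psi^{\pm1}$ extendable.
\end{proposition}

\begin{proof}
Given $\psi$, take the map $(a,w)\mapsto(a,a\psi(a^{-1}w))$. Conversely, after composition with an inner automorphism, an isomorphism maps $L$ to $\wt L$ and restricts to an isomorphism of monoids $\sigma\colon S\to\wt S$. Its differential $\tau$ at zero satisfies $\tau(ax)=\sigma(a)\tau(x)$ and $\tau(ax)=\tau(a)\tau(x)$. So $\sigma=\tau$ is an isomorphism of algebras. Let $\psi$ be the restriction of the given isomorphism to the unipotent radicals. Then the isomorphism is given by the formula above, and $\psi^{\pm1}$ are extendable.
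\end{proof}

\section{Proof of Theorem~\ref{main}}\label{pf1}

Part (a) follows from Propositions~\ref{struct} and~\ref{iso} and Lemma~\ref{basic}(c). For part (b), we first prolong a Lie datum to an extendable formal group law and then make this law polynomial. Prolongation degree by degree goes back to Lazard \cite{La2}. What has to be shown here is that neither obstructions nor new parameters appear in high degrees.

For a map $R(u,v)$ put $\delta R=R(u+v,w)+R(u,v)-R(u,v+w)-R(v,w)$.

\begin{lemma}\label{van}
Let $\varphi\colon W\to W$ and $R\colon W\times W\to W$ be equivariant and homogeneous of degree $k$, with $R(u,0)=R(0,v)=0$.

\textup{(a)} If $k\ge N+2$ and $\delta\varphi$ is extendable, then $\varphi$ is extendable.

\textup{(b)} If $k\ge N+3$ and $\delta R$ is extendable, then $R-\delta\chi$ is extendable for some equivariant homogeneous map $\chi$ of degree $k$.
\end{lemma}

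\begin{proof}
Extendability can be checked on polarizations, one bihomogeneous component at a time. Put $I=\{1,\dots,k\}$. Let $E$ be the space of equivariant multilinear maps $\prod_{j\in I}W_{d_j,d_j'}\to W_{c,c'}$. We may assume that $E\ne0$, so that
\[
\varepsilon:=c-\sum d_j=c'-\sum d_j'.
\]
For $A\subseteq I$, let $E_A$ consist of those $f\in E$ for which $af$ is polynomial in $a$ after the substitution $w_j\mapsto a^{-1}w_j$, $j\in A$. Define $E_A'$ in the same way with the right action. The actions on the arguments are polynomial, and an action of degree zero is trivial. Therefore:
\begin{itemize}
\item $E_B\subseteq E_A$ for $A\subseteq B$, with equality if $d_j=0$ for all $j\in B\setminus A$;
\item $E_A=0$ if $\sum_{j\in A}d_j>N$, because the expression then has negative degree in $a$.
\end{itemize}
The same holds for $E_A'$ and the $d_j'$. The space $E_I=E_I'$ corresponds to extendable maps in one variable.

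(a) A component $f\in E$ of the polarization of $\varphi$ lies in $E_{I\setminus j}$ for all $j$. If some $d_j$ is zero, then $f\in E_I$. Otherwise $f=0$, since $k-1>N$.

(b) For $\varnothing\ne A\subsetneq I$, let $f_A\in E$ be the corresponding component of the multilinear part of $R(\sum_{j\in A}w_j,\sum_{j\notin A}w_j)$. It suffices to find $f\in E$ such that
\begin{equation}\label{goal}
f_A-f\in E_A\cap E'_{I\setminus A}\quad\text{for all }A.
\end{equation}
Indeed, sum these maps $f$ over all components. Taken together, the conditions \eqref{goal} are affine-linear and invariant under permutations of $I$, so the sum may be symmetrized. Then $\chi(w)=f(w,\dots,w)/k!$ is as required.

For $\varnothing\ne A\subsetneq B\subsetneq I$, the map $f_B-f_A$ is the polarization of $\delta R$ with groups of arguments $A$, $B\setminus A$, $I\setminus B$. Set two of $a_1,a_2,a_3$ equal to $1$ in \eqref{hat}. We find that $f_B-f_A\in E_A\cap E'_{I\setminus B}$ and that
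\begin{equation}\label{mid}
(f_B-f_A)\bigl((w_j)_{j\in A},\ (w_ja^{-1})_{j\in B\setminus A},\ (aw_ja^{-1})_{j\notin B}\bigr)\,a
\end{equation}
is polynomial in $a$. Write $f^j=f_{I\setminus j}$ and $f_j=f_{\{j\}}$. As $k\ge3$, for $i\ne j$ we get
\[
f^i-f^j\in E_{I\setminus\{i,j\}},\qquad f_i-f_j\in E'_{I\setminus\{i,j\}}.
\]
Choose $s\in I$ with $d_s'$ minimal, and then $t\in I\setminus s$ with $d_t$ minimal.

If $d_t=0$, then $f^j-f^t\in E_{I\setminus j}$ for all $j$. If $d_t>0$, then $E_{I\setminus\{j,s\}}=0$ for all $j\ne s$, so all the $f^j$ coincide. In both cases, choosing $j\notin A$ gives $f_A-f^t\in E_A$. Likewise, $f_j-f_s\in E'_{I\setminus j}$ if $d_s'=0$, and all the $f_j$ coincide if $d_s'>0$. Choosing $j\in A$ gives $f_A-f_s\in E'_{I\setminus A}$.

It remains to show that $f^t-f_s\in E_I'$, for then $f=f^t$ satisfies \eqref{goal}. Use \eqref{mid} with $A=\{s\}$ and $B=I\setminus t$. If $d_s'=d_t=0$, it is exactly the required statement. Otherwise, \eqref{mid} is homogeneous in $a$ of degree $\varepsilon+d_s'+d_t$. We have $\varepsilon\le N-(k-1)d_t$ and $\varepsilon\le N-kd_s'$. So the degree is at most $N-(k-3)d_t-1<0$ if $d_t>d_s'$, and at most $N-(k-2)d_s'<0$ if $d_t\le d_s'$. Hence $f^t=f_s$.
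\end{proof}

In the next proof, the coordinates of bidegree $(0,0)$ need special care, since extendability does not bound the degree of a series in them. We handle them by a formal version of Brion's description of a monoid as an induced variety \cite[Section~2]{Br1}.

\begin{proposition}\label{alg}
Let $W$ carry an equivariant nilpotent Lie bracket, and let $\eta=\id+\cdots$ be an equivariant formal series. Suppose that $F=\eta(\ch(\eta^{-1}u,\eta^{-1}v))$ is extendable and satisfies \textup{(D2)}. Then there is an extendable series $\psi=\id+\cdots$ such that $\psi^{-1}\circ\eta$ is a polynomial automorphism of $W$.
\end{proposition}

\begin{proof}
Let $U$ be the unipotent group with Lie algebra $W$, and put $G=U\rtimes L$. The map $\exp(\xi)a\mapsto(a,\eta(\xi)a)$ identifies the functions on the formal neighbourhood of $L$ in $G$ with the power series on $W$ with coefficients in $\KK[L]$. Multiplication is given by \eqref{mult}. As $F$ is extendable, the subring of series with coefficients in $\KK[S]$ is stable under the infinitesimal left and right translations by $W$. It is also stable under $L\times L$.

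Let $\mathcal B_{i,j}$ be the space of those $f$ in this subring that satisfy $f(h(s)xh(t))=s^it^jf(x)$, and put $\mathcal B=\bigoplus\mathcal B_{i,j}$. Let $W'$ be the sum of the components of $W$ other than $W_{0,0}$, and put $Y=S\times W'$. Then $\mathcal B_{i,j}$ is the tensor product of the finite-dimensional space $\KK[Y]_{i,j}$ and the ring $\mathcal B_{0,0}$ of power series on $W_{0,0}$.

1) Put $W^0=\bigoplus_dW_{d,d}=\Lie U^0$ and $\mathfrak j=\bigoplus_{d>0}W_{d,d}$. By extendability, the $W_{0,0}$-component of $F^{(2)}(u,v)$ vanishes if $u$ or $v$ lies in $\mathfrak j$. Since $[u,v]=F^{(2)}(u,v)-F^{(2)}(v,u)$, the space $\mathfrak j$ is an ideal of $W^0$. For $J=\exp\mathfrak j$, the map $J\times W_{0,0}\to U^0$, $(x,z)\mapsto x\exp z$, is therefore an isomorphism of varieties.

The infinitesimal right translation by $v\in W^0$ is the vector field
\begin{equation}\label{field}
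D_v(a,w)=\bigl(0,\ av+aF^{(2)}(a^{-1}w,v)+\text{terms of higher degree in }w\bigr).
\end{equation}
It preserves each $\mathcal B_{i,j}$. For $v\in\mathfrak j$ it vanishes at the origin. Hence it preserves the maximal ideal of $\mathcal B_{0,0}$ and induces a derivation of $\KK[Y]$ preserving the bigrading. The linear part of \eqref{field} at the origin maps $S$ to $W$ and acts on $W$ by the diagonal blocks in (D2). So it is nilpotent, and $D_v$ is nilpotent on each $\KK[Y]_{i,j}$. By Engel's theorem, these derivations integrate to an algebraic right action of $J$ on $Y$.

2) For $w\in W'$ and $z\in W_{0,0}$, put $\psi(w+z)=F(w,\eta(z))$. This series is extendable because $a^{-1}z=z$. Replace $\eta$ by $\psi^{-1}\circ\eta$. This changes neither $\mathcal B$ nor the coordinates on $Y$, and now the point $y\exp z$ has coordinates $(y,z)$. Consequently, the fields $D_v$ with $v\in W^0$ come from the algebraic action of $U^0$ on $Y\times^JU^0\simeq Y\times W_{0,0}$.

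Let $A$ be the set of elements of $\mathcal B$ annihilated by all sufficiently long products of these fields. We have just seen that $\KK[S\times W]\subseteq A$. The Taylor formula $f(y,z)=\sum_k(D_z^kf)(y,0)/k!$ gives the opposite inclusion. Thus $A=\KK[S\times W]$.

The algebra $A$ is stable under $L\times L$, since $L$ normalizes $W^0$. It is stable under the infinitesimal left translations by $W$, since they preserve $\mathcal B$ and commute with the $D_v$. It is stable under the right ones, since they preserve $\mathcal B$ and $W$ is nilpotent.

3) We claim that $A\subseteq\KK[G]$. Take $f\in A\cap\mathcal B_{i,j}$ and consider the series $f(\exp\xi^+\exp\xi^-\exp\xi^0)$, with the notation of (F3). Infinitesimal left translations by $\Lie U^+$ lower the left degree, so this series has degree at most $i$ in $\xi^+$. It has bounded degree in $\xi^0$ by the definition of $A$. It is an eigenvector for conjugation by $h(t)$, so its degree in $\xi^-$ is bounded as well. By (F3), $f$ is polynomial on $U$. As $L$ acts rationally on $A$ by right translations, the claim follows.

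Thus $\eta$ is polynomial. The algebra $A$ is stable under $G\times G$, so the new law $F$ is polynomial by (F2). Now $\eta$ defines a homomorphism from $U$ to the monoid $(W,F)$ with bijective differential. Its image is a dense $U$-orbit, so it is $W$ by (F1). Its kernel is finite, hence trivial. Therefore $\eta$ is an automorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main}(b)}]
The datum of $X(S,W,F)$ satisfies (D1). For $v\in\bigoplus_{d>0}W_{d,d}$, the field \eqref{field} generates a $\GG_a$-action fixing the origin. So its linear part is nilpotent, which gives (D2).

Isomorphic monoids have equivalent data: take for $g$ the linear part of the map $\psi$ in Proposition~\ref{iso}. Conversely, let $g$ be an equivalence between the data of two monoids. By Lemma~\ref{basic}(c), we may identify the two bimodules. The group isomorphism $\psi=\wt{\exp}\circ g\circ\exp^{-1}$ is extendable up to degree $N+1$. Suppose that it is extendable up to degree $k-1\ge N+1$. The part of degree $k$ of the identity $\psi(F(u,v))=\wt F(\psi(u),\psi(v))$ shows that $\delta\psi^{(k)}$ is extendable. By Lemma~\ref{van}(a), so is $\psi^{(k)}$. Hence $\psi$ is extendable, and the monoids are isomorphic by Lemma~\ref{basic}(c) and Proposition~\ref{iso}.

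Finally, take any Lie datum. Suppose that its series $F$ is extendable up to degree $k-1\ge N+2$. The part of degree $k$ of the associativity identity shows that $\delta F^{(k)}$ is extendable. Apply Lemma~\ref{van}(b) to $R=F^{(k)}$ and replace $\eta$ by $(\id-\chi)\circ\eta$. This replaces $F^{(k)}$ by the extendable map $F^{(k)}-\delta\chi$ and changes nothing in lower degrees. In the limit we obtain a series $\eta$ as in Proposition~\ref{alg}. Transporting $\ch$ by the automorphism $\psi^{-1}\circ\eta$ gives an extendable polynomial group law. Its Lie datum is equivalent to the given one, with $g=\id$.
\end{proof}

\begin{remark}
Few coefficients of $\eta$ are true parameters. Once the bracket and $\eta^{(2)},\dots,\eta^{(k-1)}$ are chosen, (D1) determines $\eta^{(k)}$ up to a map $\varphi$ with $\delta\varphi$ extendable. Extendable maps $\varphi$ can be removed by an equivalence. By Lemma~\ref{van}(a), parameters occur only in degrees at most $N+1$. For scalar $W$, formula \eqref{factor} shows that they are the coefficients of the $i$-critical monomials in the $i$th coordinate of $\eta$. The degree $N+1$ does occur: take row $\mathrm A_1$ with $r=1$, $p_1=(1,1)$ and $p_2=(N,N)$.
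\end{remark}

\section{Proof of Theorem~\ref{list}}\label{pf2}

Until the proof of part (c), the bimodule $W$ is scalar. Let $F$ be an equivariant group law and $U=(W,F)$. The coordinate $y_i$ is semi-invariant under $L$ with character $\alpha_i=b_i-b_i'$. For $c\in\ZZ_{\ge0}^r$, let $P_c$ and $P_c'$ be the spans of the monomials $y^e$ with $b(e)\le c$ and $b'(e)\le c$, respectively. By \eqref{factor}, $F$ is extendable if and only if all $P_c$ are stable under right translations and all $P_c'$ are stable under left translations. Equivalently,
\begin{equation}\label{inf}
Dy_i\in P_{b_i}\quad\text{and}\quad D'y_i\in P'_{b_i'}
\end{equation}
for all $i$, all infinitesimal right translations $D$, and all infinitesimal left translations $D'$.

Let $F$ be extendable. A system of coordinates on $U$ vanishing at $0$, with assigned weights, is \emph{adapted} if the change of coordinates and its inverse are extendable. By Lemma~\ref{basic}(c), this holds if the new weights are a permutation of the old ones and each new coordinate of weight $(b,b')$ lies in $P_b$ and has character $b-b'$. By Proposition~\ref{iso}, we have to classify the laws up to adapted changes of coordinates and renumbering of the factors of $S$. A system is \emph{triangular} if, for each $i$, the polynomial $F_i(u,v)-u_i-v_i$ involves only coordinates with indices less than $i$.

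\begin{lemma}\label{tri}
If $m\le3$, there is a triangular adapted system.
\end{lemma}

\begin{proof}
1) We construct functions $f_1,\dots,f_m$ and $L$-stable subgroups $U=U_0\supset\dots\supset U_m=\{0\}$ with $R_j:=\KK[f_1,\dots,f_j]=\KK[U_j\backslash U]$. Given $U_j\ne\{0\}$, choose a minimal $c=c_{j+1}$ with $P_c\not\subseteq R_j$. The group $L$ acts on $U$ through a torus. So the Lie--Kolchin theorem gives a semi-invariant $f\in P_c\setminus R_j$ with $f(0)=0$ that is invariant under right translations modulo $R_j$. Then $f(xu)=f(x)+f(u)$ for $x\in U_j$ and $u\in U$. Thus $f$ restricts to a nonzero homomorphism $U_j\to\GG_a$. Its kernel $U_{j+1}$ satisfies $\KK[U_{j+1}\backslash U]=R_j[f]$, and we put $f_{j+1}=f$.

Label $f_j$ by $c_j$ and its character, and label $y_i$ by $(b_i,\alpha_i)$. The differentials of the $f_j$ at $0$ are independent, and each $y_i$ with $b_i<c_j$ lies in $R_{j-1}$. Hence the linear parts of the $f_j$ with a given label $(c,\alpha)$ are independent modulo the $y_i$ with $b_i<c$. So their number is at most the number of the $y_i$ with this label. Both families have $m$ members, so equality holds for every label. Thus the system $(f_j)$ is adapted, and we rename it $(y_j)$.

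If $U$ is commutative, this system is triangular by the symmetry of $F$. Otherwise $U$ is the Heisenberg group, and the system is triangular if $U_2$ is its centre $Z$.

2) Suppose that $U$ is the Heisenberg group and $U_2\ne Z$. Then $U_1=U_2\times Z$. There are semi-invariant coordinates $\xi_1=y_1,\xi_2,\xi_3$ in which the law is $(\xi_1+\xi_1',\,\xi_2+\xi_2',\,\xi_3+\xi_3'+\xi_1\xi_2')$ and $U_2$ is the $\xi_2$-axis. After scaling, $y_2=\xi_3+\rho(\xi_1)$ and $y_3\in\xi_2+\KK[y_1,y_2]$. In particular, $\alpha_2=\alpha_1+\alpha_3$. Applying \eqref{inf} to $y_2$ and $D'=\partial/\partial\xi_1+\xi_2\,\partial/\partial\xi_3$, we find that
\[
q:=\xi_2+\rho'(\xi_1)-\rho'(0)=y_3+\sigma(y_1,y_2)
\]
lies in $P'_{b_2'}$ and has character $\alpha_3$. Hence $b_3'\le b_2'$.

If $\sigma\in\KK[y_1]$, then $(y_1,y_3,y_2)$ is triangular. Otherwise we claim that $b_3'=b_2'$. This is clear if $b_2'=0$. If $b_2'\ne0$, a monomial of $\sigma$ involving $y_2$ has the form $y_1^iy_2$. Comparing characters gives $(i+1)\alpha_1=0$, so $\alpha_2=\alpha_3$ and $b_3\le b_2$. The minimality of $c_2=b_2$ forces $b_3=b_2$, and the claim follows. Thus $q\in P'_{b_3'}$, and hence $q\in P_{b_3}$. So $(y_1,q,y_2)$ is adapted and triangular.
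\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{list}(a)}]
Choose triangular coordinates. Then $y_1$ is additive, which settles $m\le1$. Unipotent groups of dimension $2$ are vector groups, so $F_2=u_2+v_2+\delta\rho$, where $\rho(y_1)$ is a combination of $2$-resonant monomials of degree at least $2$. An adapted change of $y_2$ removes the $2$-small ones. By \eqref{factor}, the remaining ones must be $2$-critical, and at most one power of $y_1$ is $2$-critical. After scaling, $\rho=0$ or $\rho=y_1^k$. This settles $m=2$.

Let $m=3$. We put $k=0$ and $\delta_0=\delta$ if $\rho=0$. We have $F_3=u_3+v_3+Q$, where $Q$ is a cocycle on the vector group with additive coordinates $y_1$ and $y_2-\rho(y_1)$. Comparing $y_3$ with an exponential coordinate gives
\[
Q=\kappa\,u_1(v_2-\rho(v_1))+\delta_k\varphi,
\]
where $\varphi(y_1,y_2)$ is a combination of $3$-resonant monomials, and $\kappa=0$ if and only if $U$ is commutative. Conversely, every such $Q$ defines a group law.

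Suppose that $\kappa=0$. Subtracting additive functions from $\varphi$ removes its linear terms. An adapted change of $y_3$ then removes its $3$-small monomials. For $k=0$, the law is extendable if and only if $\varphi\in C_0$, by \eqref{factor}. For $k\ge2$, condition \eqref{inf} says that all monomials of
\begin{equation}\label{der}
\partial_2\varphi\qquad\text{and}\qquad\partial_1\varphi+ky_1^{k-1}\partial_2\varphi
\end{equation}
are $3$-small, where $\partial_i=\partial/\partial y_i$. This is \eqref{rec}. We obtain row $\mathrm A_3$ or $\mathrm A_4$, unless $\varphi$ reduces to zero or to a $3$-critical power of one variable, which is $y_1$ if $k\ge2$. After renumbering and scaling, these remaining laws have the shape of rows $\mathrm A_0$--$\mathrm A_2$. If in the last shape $k=l$ and, say, $p_2\le p_3$, then the adapted change $y_3\mapsto y_3-y_2$ leads to row $\mathrm A_1$.

Suppose that $\kappa\ne0$. For $k=0$, grade cocycles by their degrees in the first and in the second coordinates. For $k\ge2$, give these coordinates degrees $1$ and $k$. Extendability is a condition on monomials, so it can be checked on each homogeneous component of $Q$. The component of degree $(1,1)$, respectively $k+1$, has the form $B_k$ with $\lambda-\mu=\kappa$. The other components are coboundaries and are treated as above. We obtain rows $\mathrm H_0$ and $\mathrm H_1$.
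\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{list}(b)}]
The stated conditions are sufficient by Proposition~\ref{iso}. For the converse, let $(y_i)$ and $(\wt y_i)$ be adapted systems on the same group, both in the form of Table~\ref{tab}. Note that $0\ne p_1\le p_2$ whenever $y_1^k$ is $2$-critical.

1) Consider rows $\mathrm A_0$--$\mathrm A_2$. For $p=(b,b')$, let $V_p$ be the span of the nonconstant monomials of weight at most $p$ and character $b-b'$. Let $V_p^0\subseteq V_p$ be spanned by the additive functions in $V_p$ and by the functions whose linear part involves no $y_i$ with $p_i=p$. These spaces do not depend on the adapted system.

In rows $\mathrm A_1$ and $\mathrm A_2$, no additive function in $V_{p_2}$ contains $y_2$. Indeed, the monomial $y_1^k$ would have to cancel. This could happen only in row $\mathrm A_2$ with $k=l$ and $p_3\le p_2$, which is excluded. The same applies to $y_3$ and $V_{p_3}$ in row $\mathrm A_2$. So the weights $p$, taken with multiplicities $\dim V_p/V_p^0$, form the multisets $\varnothing$, $\{p_2\}$ and $\{p_2,p_3\}$ in the three rows. Since the multiset of all weights is an invariant, this separates the three rows and settles $\mathrm A_0$ and $\mathrm A_2$.

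In row $\mathrm A_1$ we get $\wt p_2=p_2$, and $\wt y_2\in V_{p_2}$ contains $y_2$. Restrict to the one-parameter subgroup $(t,t^k,0)$, omitting the last coordinate if $m=2$. All other monomials of $V_{p_2}$ have degree less than $k$ in $t$, so $\wt y_2$ has degree $k\ge2$. But $\wt y_2-\wt y_1^{\,\wt k}$ is additive. Hence the additive function $\wt y_1$ is nonzero on this subgroup, and so it contains the monomial $y_1$. Thus $p_1\le\wt p_1$, and equality holds by symmetry. This settles $\mathrm A_1$.

If $m=2$, then in row $\mathrm A_1$ we have $\wt y_1=sy_1$, as $y_1^k\notin V_{p_1}$. The function $\wt y_2-s^ky_1^k$ is additive and $y_1^k\notin V_{p_2}$, so $\wt y_2=s^ky_2+s'y_1$. Equivariance allows $s'\ne0$ exactly when $\alpha_1=k\alpha_1$, that is, when $b_1=b_1'$. In row $\mathrm A_0$ all isomorphisms are additive. So for $m=2$ all isomorphisms between laws in the table are linear.

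2) Let $m=3$. Call a subgroup \emph{terminal} if it equals $\{\wt y_1=\wt y_2=0\}$ for some triangular adapted system. In rows $\mathrm A_0$--$\mathrm A_2$ there are at least two terminal subgroups, since $y_2$ and $y_3$ can be interchanged. In rows $\mathrm H_0$ and $\mathrm H_1$ the centre is the only one. We show that it is also unique in rows $\mathrm A_3$ and $\mathrm A_4$.

Take a triangular adapted system $(\wt y_i)$. Put $\gamma=\wt p_3$, $\theta=\partial/\partial\wt y_3$ and $s_i=(\theta y_i)(0)$. The field $\theta$ is translation invariant, so
\[
\theta y_1=s_1,\qquad\theta y_2=s_2+s_1\rho'(y_1),\qquad\theta y_3=s_3+\theta\varphi,
\]
where $\rho=0$ in row $\mathrm A_3$ and $\rho=y_1^k$ in row $\mathrm A_4$. All monomials of $\theta y_i$ have weight at most $p_i-\gamma$. In particular, $s_i\ne0$ implies $p_i\ge\gamma$. Since $\theta\wt y_3=1$ and $\wt y_3\in V_\gamma$, we have $s_j\ne0$ and $p_j=\gamma$ for some $j$. Assume that $(s_1,s_2)\ne(0,0)$.

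Suppose first that one can take $j\le2$. In row $\mathrm A_4$, the inequality $s_1\ne0$ would give $kp_1\le(k-1)p_1+\gamma\le p_2$, which is false. So $s_1=0$ and $j=2$. In row $\mathrm A_3$ we may assume that $j=2$, and the adapted change $y_1\mapsto y_1-(s_1/s_2)y_2$ makes $s_1=0$. In both rows, the monomials of $\partial_2\varphi$ now have weight at most $p_3-p_2$. So all monomials of $\varphi$ involving $y_2$ are $3$-small, contrary to the conditions in the table.

Otherwise $p_3=\gamma$, and $p_i>p_3$ for each $i\le2$ with $s_i\ne0$. In row $\mathrm A_3$, such a variable $y_i$ divides no $3$-critical monomial, so $\varphi$ is not essential. Consider row $\mathrm A_4$. If $s_1\ne0$, then the polynomials \eqref{der} are constant and $\varphi=0$. If $s_1=0$, then the monomials of $\partial_2\varphi$ have weight zero, so $\partial_2\varphi=0$. Each case is a contradiction. Hence $s_1=s_2=0$, which proves uniqueness.

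3) It follows that the last four rows are disjoint from the first three. An isomorphism between laws in the last four rows preserves the terminal subgroup. So it induces an isomorphism $g$ of the laws in the first two coordinates, which was described in 1). Together with the commutativity or noncommutativity of $U$, this separates the four rows. Moreover, $\wt y_3=ty_3+\chi(y_1,y_2)$ with $t\ne0$. Extendability in both directions means that $\wt p_3=p_3$ and that the monomials of $\chi$ are $3$-small and $3$-resonant. The stated relation between $Q$ and $\wt Q$ says that this map is a homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{list}(c)}]
The bimodule $W$ has a simple summand $V$ of dimension $2$ or $3$, on which one of the two actions of $L$ is by a character. Under conjugation, a subgroup $\SL_2$ or $\SL_3$ of $L$ acts on $V$ as on $\KK^2$, $\operatorname{Sym}^2\KK^2$, $\KK^3$ or $(\KK^3)^*$. In each case the stabilizer of a general vector $v\in V$ fixes only the line $\KK v$ in $V$. So the $V$-component of the exponential map is $f\cdot v$ for an invariant polynomial $f$ with $f(0)=1$.

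If $W=V$, then bijectivity shows that $f$ has no zeros, so $f=1$. If $W=\KK^2\oplus\KK$, then the exponential map has the form $(v,z)\mapsto(f(z)v,f_1(z))$, and bijectivity gives $f=1$ and $f_1=z$. Thus $F=\ch$.

The derived algebra is an $L$-submodule of dimension at most $1$. So either the bracket is zero, or $W=\KK^2\oplus\KK$ and, after scaling, $F$ is the law in the statement. Passing to the opposite monoid and transposing matrices, we may assume that the right action on $\KK^2$ is by a character. Equivariance means that $c-c'=2(b-b')+\epsilon$. In \eqref{mult}, the determinant contributes the term
\[
a^{\,c-b-\epsilon}\,a'^{\,c'-b'}\det(u,\bar av),
\]
which is polynomial exactly when $c\ge b+\epsilon$ and $c'\ge b'$.
\end{proof}

\section{Algebraic properties of monoid structures on $\AA^n$}\label{prop}

Let $X$ be a monoid with underlying variety $\AA^n$, and let $T$ be a maximal torus of $G$. Questions~1--3 of \cite{AAZ} ask whether the variety $E(X)$ of idempotents has $2^{\dim T}$ irreducible components, whether each component meets exactly one $T$-orbit in $\overline T$, and whether $\overline T$ is an affine space.

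\begin{proposition}
Let $X$ have type $(S,W)$, where $S=\prod\mathrm M_{n_i}$.

\textup{(a)} The monoid $\overline T$ is an affine space with coordinatewise multiplication.

\textup{(b)} The variety $E(X)$ has $\prod(n_i+1)$ irreducible components. Each of Questions~\textup{1} and~\textup{2} has a positive answer for $X$ if and only if $G$ is solvable.

\textup{(c)} The monoid $X$ has a zero if and only if $d,d'>0$ whenever $W_{d,d'}\ne0$.
\end{proposition}

\begin{proof}
Up to conjugation, $\overline T$ is the monoid of diagonal matrices in $S$, which gives (a).

The irreducible components of $E(X)$ are the $G$-conjugacy classes of idempotents, and each of them meets $\overline T$ \cite[Theorems~1.1 and~2.14]{Br2}. The retraction $X\to S$ shows that two idempotents of $\overline T$ are conjugate under $G$ if and only if they are conjugate under $L$. This happens exactly when their components have the same ranks. Since each $T$-orbit in $\overline T$ contains one idempotent, (b) follows.

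A zero lies in the group $oXo$, so it equals $o$. By \eqref{mult}, the element $o$ is a zero if and only if $oW=Wo=0$. This gives (c).
\end{proof}

Thus the smooth irreducible monoids with zero in Brion's problem correspond to the Lie data in which all left and right degrees are positive.

Question~4 of \cite{AAZ} concerns monoid structures on $\AA^n$ that are not direct products of monoids of positive dimension. It asks whether such a monoid has a zero provided that its centre has an irreducible component disjoint from $G$. That paper also leaves open whether the centre is always equidimensional. Both answers are negative on $\AA^4$.

\begin{example}
Row $\mathrm H_0$ with $S=\KK$, $p_1=(0,0)$ and $p_2=p_3=(1,2)$ contains the monoid
\[
(x,y,z,w)*(x',y',z',w')=(xx',\ y+y',\ xz'+x'^2z,\ xw'+x'^2w+xyz').
\]
Its centre is given by $x=x^2$ and $z=w=xy=0$. So it is the union of the unity and the line $\{(0,y,0,0)\}$, which is disjoint from $G$. The monoid has no zero. If it were a nontrivial direct product, one factor would have rank $0$, and the centre of $G$ would have positive dimension. But the centre of $G$ is trivial.
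\end{example}

\end{document}
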